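\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\s}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\zf}{\mathrm{ZF}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\dc}{\mathrm{DC}}
\newcommand{\sat}{\mathrm{SAT}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\ord}{\mathrm{Ord}}
\newcommand{\fA}{\mathfrak A}

\begin{document}
\title{Compactness principles for CSPs via Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Shah, Snodgrass, Thornton, and Zhou proved that the compactness principle $K_{\s D}$ of a finite structure $\s D$ is a theorem of $\zf$ exactly when $\s D$ has width 1. They also separated the principles for 2-coloring, $2\sat$, and linear equations modulo 2. We give simpler proofs of both theorems. For the first, we obtain totally symmetric polymorphisms by evaluating a solution of $\s D^\omega/\fin$ along a Cohen real. For the second, we build two models of $\zf$ directly, one from circles and one from an infinite finitely generated $3$-group.
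\end{abstract}

\maketitle

\section{Introduction}

A finite relational structure $\s D$ determines a Constraint Satisfaction Problem (CSP): given a structure $\s X$ of the same signature, decide whether it has a homomorphism to $\s D$. Graph coloring, satisfiability of Boolean clauses, and linear equations over a finite field all have this form. With the Axiom of Choice, an infinite instance can be solved as soon as its finite parts can. Without it, this assertion becomes a choice principle whose strength depends on $\s D$.

\begin{definition}
The \textbf{compactness principle} $K_{\s D}$ says that a structure has a homomorphism to $\s D$ whenever all of its finite substructures do.
\end{definition}

These principles were studied by Rorabaugh, Tardif, and Wehlau \cite{RTW} and by K\'atay, T\'oth, and Vidny\'anszky \cite{KTV}. The latter showed that $K_{\s D}$ is equivalent to the Ultrafilter Lemma exactly when $\s D$ has no cyclic polymorphism. Li, Shah, Snodgrass, Thornton, and Zhou \cite{LSSTZ} then identified the weakest principles and compared the intermediate ones on a two-element domain. This paper gives new proofs of those two results. It does not revisit their results on directed cycles.

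\subsection{Results}

The main theorem describes the principles that need no choice. Here $\dc$ is the principle of dependent choice, and the other terms are defined in Section \ref{sec: notation}.

\begin{theorem}[Con($\zf$); \cite{LSSTZ}]\label{thm: main}
For a finite relational structure $\s D$, the following are equivalent:
\begin{enumerate}
\item $\s D$ has width 1;
\item $\s D$ has totally symmetric polymorphisms of arbitrarily large arity;
\item $\zf$ proves $K_{\s D}$;
\item $\zf+\dc$ proves $K_{\s D}$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is classical \cite{FV,DP}, and the implication from (1) to (3) is in \cite{RTW}. The difficulty lies in the converse. The proof in \cite{LSSTZ} combines Thornton's construction of Borel instances without Baire measurable solutions \cite[Theorem 5.7]{Thornton} with Shelah's model in which every set of reals has the Baire property \cite{Shelah}. Tardif \cite{Tardif} instead adapts the Banach--Tarski paradox and Steinhaus's theorem to obtain a nonmeasurable set. To deduce unprovability from published results, he needs an inaccessible cardinal. Bodor \cite{Bodor} extends the characterization to promise problems.

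Our proof uses none of these results. Given a definable solution $h$ of the reduced power $\s D^\omega/\fin$ and a Cohen real $c\in\omega^\omega$, we put
\[f(a_0,\dots,a_{n-1})=h\bigl(\langle a_{c(k)\bmod n}:k<\omega\rangle\bigr).\]
This is a polymorphism. It is totally symmetric because a generic sequence, unlike a random one, does not record how often each letter was listed among the $a_i$. Reduced powers were already used as test instances in \cite{RTW}. Making finite changes to a generic real is Feferman's method for ruling out definable free ultrafilters \cite{Feferman}.

The second theorem contains the answer given in \cite{LSSTZ} to a question from \cite{KTV}.

\begin{theorem}[Con($\zf$); \cite{LSSTZ}]\label{thm: boolean}
\leavevmode
\begin{enumerate}
\item There is a model of $\zf$ in which every set can be linearly ordered and $K_{K_2}$ holds, while $K_{2\sat}$ and $K_{\bb F_2}$ fail.
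\item There is a model of $\zf$ in which $K_{2\sat}$ holds and $K_{\bb F_2}$ fails.
\end{enumerate}
\end{theorem}

In \cite{LSSTZ}, part (1) requires weak elimination of imaginaries for a Fra\"iss\'e limit of ordered Boolean algebras, followed by a transfer from set theory with atoms. Part (2) rests on the Felgner--Truss model of the Order Extension Principle \cite{FT}. We replace the Boolean algebras by circles in (1) and by the Cayley graph of a torsion group in (2), and we work in $\zf$ from the start.

The general method for Theorem \ref{thm: boolean} is old. The continuity lemma and the use of a maximal definable object come from Halpern and L\'evy \cite{HL}; see also Repick\'y \cite{Repicky}. Ordering the universe by least supports goes back to Mostowski (see \cite{JechAC}), and Mathias \cite{Mathias} used it in the presence of additional generic structure. Schrijver \cite{Schrijver} studied the existence of maximal linked systems as a choice principle. Symmetries of odd order were used to preserve compactness principles in \cite{KTV}, and the parity equations in Section \ref{sec: torsion} are Tseitin's \cite{Tseitin}.

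\subsection{Notation}\label{sec: notation}

We follow \cite{LSSTZ}. An \textbf{instance} of $\s D$ is a structure $\s X$ of the same signature. The tuples in its relations are its \textbf{constraints}, and a \textbf{solution} is a homomorphism $\s X\to\s D$. An instance is \textbf{finitely solvable} if each finite substructure has a solution. The domains of $\s D$ and $\s X$ are written $D$ and $X$.

A \textbf{polymorphism} is a homomorphism $f:\s D^n\to\s D$. It is \textbf{totally symmetric} (TS) if $f(a_1,\dots,a_n)$ depends only on the set $\{a_1,\dots,a_n\}$.

An instance $\s X$ is \textbf{arc-consistent} if there are nonempty sets $U(x)\subseteq D$, for $x\in X$, such that for every constraint $(x_1,\dots,x_k)\in R^{\s X}$ the set $R^{\s D}\cap\prod_iU(x_i)$ projects onto each $U(x_i)$. The structure $\s D$ has \textbf{width 1} if all arc-consistent instances have solutions.

The \textbf{reduced power} $\s D^\omega/\fin$ consists of the sequences in $D^\omega$ modulo eventual equality. A relation holds there when it holds at all but finitely many coordinates.

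Three structures on $\{0,1\}$ appear. The structure $K_2$ has the relation $\neq$. The structure $2\sat$ has the relations $\neq$, $\leq$, and $\{1\}$. The structure $\bb F_2$ has all relations defined by linear equations modulo $2$.

\subsection{Tools}\label{sec: tools}

Throughout, $M$ is a countable transitive model of $\zfc+V=L$. The usual appeal to finite fragments turns our constructions into consistency proofs relative to $\zf$. Besides the basic theory of forcing, we use the following textbook facts (see \cite{Jech}).
\begin{enumerate}
\item[(a)] In a model of $\zfc$, the inner model $L(\bb R)$ satisfies $\zf+\dc$. Each of its elements is definable from ordinals and a real.
\item[(b)] Let $L(S)$ be the least inner model of $\zf$ with $S$ as an element. Each element of $L(S)$ is definable there from $S$, ordinals, and finitely many members of the transitive closure of $S$.
\item[(c)] In $\zf$, the sets that are ordinal definable from a parameter have a well-ordering defined uniformly from that parameter.
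\item[(d)] In $\zf$, every Boolean algebra embeds canonically in a complete one, its regular open completion.
\end{enumerate}
Theorem \ref{thm: main} needs only (a). For Theorem \ref{thm: boolean}(2) we also use one classical example from group theory.

\begin{theorem}[Gupta--Sidki \cite{GS}]\label{thm: gs}
There is an infinite group with two generators in which the order of every element is a power of $3$.
\end{theorem}

\section{The provable principles}

We start with the known direction and include its proof for completeness. The first two paragraphs follow \cite{FV,DP}, and the last follows the version of the argument of \cite{RTW} given in \cite[Section 2]{Tardif}.

\begin{lemma}[$\zf$]\label{lem: easy}
A finite structure $\s D$ has width 1 if and only if it has TS polymorphisms of arbitrarily large arity. In that case $K_{\s D}$ holds.
\end{lemma}

\begin{proof}
Suppose $\s D$ has width 1. In $\s D^n$, identify tuples with the same set of entries. These sets of entries witness that the quotient is arc-consistent, and a solution of the quotient is an $n$-ary TS polymorphism.

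Conversely, a TS polymorphism has the form $s(\{a_1,\dots,a_n\})$ for some map $s:\s P(D)\setminus\{\varnothing\}\to D$. There are finitely many such maps, so one $s$ occurs for arbitrarily large $n$. Let $U$ witness that $\s X$ is arc-consistent, and let $(x_1,\dots,x_k)\in R^{\s X}$. For any $n\geq k|D|$ we can list $n$ tuples from $R^{\s D}\cap\prod_iU(x_i)$, with repetitions allowed, whose $i$th entries exhaust $U(x_i)$ for every $i$. Applying a polymorphism induced by $s$ to such a list gives $(s(U(x_1)),\dots,s(U(x_k)))\in R^{\s D}$. So $s\circ U$ is a solution.

It remains to see that a finitely solvable instance $\s X$ is arc-consistent. For a finite $Y\subseteq X$ containing $x$, consider the set of values taken at $x$ by solutions of $Y$. This is a nonempty subset of $D$ that can only shrink as $Y$ grows. It is therefore equal to a fixed set $U(x)$ for all sufficiently large $Y$. Given a constraint, take one $Y$ that is large enough for all of its variables. The solutions of $Y$ supply the required tuples.
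\end{proof}

The next proposition is the whole of the other direction.

\begin{prop}\label{prop: cohen}
There is a model of $\zf+\dc$ in which every finite structure $\s D$ satisfying $K_{\s D}$ has TS polymorphisms of all arities.
\end{prop}

\begin{proof}
Add Cohen reals $c_\alpha\in\omega^\omega$, for $\alpha<\omega_1$, to $M$ with finite conditions. Call the extension $M[H]$, and let $N$ be its $L(\bb R)$. Suppose $K_{\s D}$ holds in $N$. We may assume that $D$ is a natural number.

The instance $\s D^\omega/\fin$ is finitely solvable. Indeed, given representatives $x_1,\dots,x_m$ of finitely many classes, some tuple $(d_1,\dots,d_m)$ equals $(x_1(k),\dots,x_m(k))$ for infinitely many $k$, and $[x_i]\mapsto d_i$ is a solution. So $N$ contains a homomorphism $h:\s D^\omega\to\s D$ whose values are unaffected by finite changes to its argument.

By (a), $h$ is definable in $M[H]$ from ordinals and a real $r$. By the countable chain condition, there is an $\alpha$ such that $r$ belongs to $M'=M[\langle c_\beta:\beta\neq\alpha\rangle]$. Then $c=c_\alpha$ is Cohen generic over $M'$, and $M[H]=M'[c]$.

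\smallskip\noindent\textbf{Claim.} If $\varphi,\psi:\omega\to D$ lie in $M$, have the same range, and take each of their values infinitely often, then $h(\varphi\circ c)=h(\psi\circ c)$.

\smallskip
Let $d=h(\varphi\circ c)$. Some initial segment $p$ of $c$ forces over $M'$ that the function given by the definition of $h$ sends $\varphi\circ\dot c$ to $d$. Choose a permutation $\sigma\in M$ of $\omega$ with $\psi=\varphi\circ\sigma$. Let $c'$ be $\sigma\circ c$ with its first $|p|$ values overwritten by $p$. Permuting values and making finite changes preserve both genericity and the extension. So $c'$ is generic over $M'$, extends $p$, and satisfies $M'[c']=M[H]$. Hence $h(\varphi\circ c')=d$. But $\varphi\circ c'$ is eventually equal to $\psi\circ c$, which proves the claim.

\smallskip
Now define
\[f(a_0,\dots,a_{n-1})=h\bigl(\langle a_{c(k)\bmod n}:k<\omega\rangle\bigr).\]
This is the composition of $h$ with a homomorphism $\s D^n\to\s D^\omega$, so it is a polymorphism. The claim, applied to the maps $j\mapsto a_{j\bmod n}$, shows that it is TS.
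\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lemma \ref{lem: easy} shows that (1) and (2) are equivalent. It also shows that they imply (3): if the relations of $\s D$ have arity at most $k$, the proof needs only one TS polymorphism of arity at least $k|D|$, and this is a finite table that $\zf$ can check. Clearly (3) implies (4). If (2) fails, then for some $n$ none of the finitely many $n$-ary operations on $D$ is a TS polymorphism. So $K_{\s D}$ fails in the model of Proposition \ref{prop: cohen}, and (4) fails.
\end{proof}

Lemma \ref{lem: easy} and Proposition \ref{prop: cohen} do not require a finite signature. In the model $N$, therefore, $K_{\s D}$ is equivalent to width 1 for every structure with a finite domain.

\section{Separating the Boolean principles}

Both models for Theorem \ref{thm: boolean} are generated by a set of Cohen reals carrying some extra structure. We describe the construction first.

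\subsection{Cohen reals with structure}

Let $I$ be a countable set and $G$ a group of permutations of $I$, both in $M$, such that:
\begin{itemize}
\item[$(*)$] for all finite $E\subseteq E'\subseteq I$, some $\pi\in G$ fixes $E$ pointwise and maps $E'\setminus E$ outside $E'$.
\end{itemize}
Force with finite partial functions $I\times\omega\to2$ to add distinct reals $r_i\in2^\omega$, and let $A=\{r_i:i\in I\}$. We transport the action of $G$, and any terminology for $I$, to $A$. For finite tuples from $A$, write $a\cong_cb$ if $(a,c)$ and $(b,c)$ lie in the same orbit. Let $\fA$ be the function sending each orbit $O\subseteq I^{<\omega}$ to the corresponding set of tuples from $A$, and put
\[N_G=L(\fA).\]

In this section, formulas are interpreted in $N_G$ and may have $\fA$ and ordinals as parameters. The word \textbf{definable} is used in this sense. Every element of $M$ is definable, since $M\models V=L$. So is the copy on $A$ of any $G$-invariant relation in $M$, since it is a union of orbits. By (b), every element of $N_G$ is definable from a finite tuple from $A$. By (c), there is a definable class function $F$ such that the sets definable from a tuple $a$ are exactly the $F(\alpha,a)$ with $\alpha\in\ord$.

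Neighborhoods always refer to the topology of $2^\omega$. Basic neighborhoods are coded by integers, so they are definable.

\begin{lemma}\label{lem: continuity}
Let $a$ and $c$ be tuples from $A$, where the entries of $a$ are distinct and do not occur in $c$.
\begin{enumerate}
\item (Continuity) If $\varphi(a,c)$ holds, then $\varphi(b,c)$ holds for all $b\cong_ca$ in some basic neighborhood of $a$.
\item (Density) The tuples $b\cong_ca$ are dense in $(2^\omega)^{|a|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ acts on the forcing and fixes the canonical name for $\fA$.

(1) Take $p$ in the generic filter forcing $\varphi(a,c)$. Let $E$ be the set of indices of $a$ and $c$, and let $p_0$ be the restriction of $p$ to $E\times\omega$. For any $q\leq p_0$, property $(*)$ gives a $\pi$ fixing $E$ pointwise with $\pi p$ compatible with $q$, and $\pi p$ forces the same statement. Hence $p_0$ already forces it. Now suppose that $\pi$ fixes $c$ and that $b=\pi a$ lies in the neighborhood of $a$ described by $p_0$. Then $\pi p_0$ belongs to the generic filter and forces $\varphi(b,c)$.

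(2) Given a condition $q$, property $(*)$ gives a $\pi$ that fixes $c$ and moves the indices of $a$ away from those mentioned in $q$. We can then extend $q$ to place $\pi a$ in any prescribed basic open set.
\end{proof}

\subsection{Circles}

Let $I=\omega\times(\bb Q/\bb Z)$, viewed as a sequence of \textbf{circles}. Let $G$ consist of the permutations that map each circle to itself and preserve its cyclic order. Any bijection between finite subsets of $\bb Q/\bb Z$ that preserves cyclic order extends to an automorphism of the cyclic order. So $(*)$ holds, and the orbit of a tuple is determined by the equalities among its entries, the circles containing them, and their cyclic order.

\begin{lemma}\label{lem: support}
Let $u\in A$, and let $c,d$ be tuples from $A$ such that the entries of $(u,c,d)$ are distinct. If $y$ is definable from $(u,c)$ and also from $(c,d)$, then $y$ is definable from $c$.
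\end{lemma}

\begin{proof}
Write $y=F(\alpha,u,c)=F(\beta,c,d)$. By continuity, there are basic neighborhoods $U$ of $u$ and $W$ of $d$ such that
\[F(\alpha,v,c)=F(\beta,c,d')\quad\text{whenever }v\in U,\ d'\in W,\text{ and }(v,d')\cong_c(u,d).\]
Let $v\in U$ satisfy $v\cong_cu$ and $v\neq u$. One of the two closed arcs with endpoints $u$ and $v$ misses $c$. Slide the entries of $d$ that lie in this arc to just beyond $v$, keeping their order. The resulting tuple $d'$ misses the arc, so
\[(v,d')\cong_c(u,d')\cong_c(u,d).\]
By density over $(u,v,c)$, we may take $d'\in W$. Then
\[F(\alpha,v,c)=F(\beta,c,d')=F(\alpha,u,c)=y.\]
Thus $y$ is the only value of $F(\alpha,\cdot,c)$ on $\{v\in U:v\cong_cu\}$. This set is definable from $c$, because the orbit of $(u,c)$ is definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: boolean}(1)]
Work in $N_G$. Each set $y$ is definable from a least finite set $E\subseteq A$. To see this, take $E$ minimal and suppose that $y$ is also definable from $E'$. If $u\in E\setminus E'$, then Lemma \ref{lem: support}, with $c$ listing $E\setminus\{u\}$ and $d$ listing $E'\setminus E$, contradicts minimality.

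Let $a$ list this $E$ in the lexicographic order of $2^\omega$, and let $\alpha$ be least with $y=F(\alpha,a)$. Then $y\mapsto(\alpha,a)$ is a definable injection of the universe into the linearly ordered class $\ord\times A^{<\omega}$. So every set can be linearly ordered. This gives $K_{K_2}$: each component of a finitely 2-colorable graph has exactly two 2-colorings, and we take the smaller one.

For the two failures, take as variables the half-open arcs $[u,v)$, where $u\neq v$ lie on the same circle. We form two instances.
\begin{itemize}
\item For $2\sat$, complementary arcs must get different values, and the value of an arc must be at most the value of any arc containing it.
\item For $\bb F_2$, the values of any two or four arcs that partition a circle must sum to $1$.
\end{itemize}
Both are finitely solvable: pick a point on each of the finitely many circles involved, and give the value $1$ to exactly the arcs containing a chosen point.

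Suppose $f$ solves one of these instances. It is definable from some tuple $c$; fix a circle that misses $c$. Complementary arcs have different values, so $f([u,v))=1$ for some $u,v$ on this circle. All pairs of distinct points on the circle are equivalent under $\cong_c$. By continuity, there are neighborhoods $U$ of $u$ and $V$ of $v$ such that $f$ gives the value $1$ to every arc of the circle that starts in $U$ and ends in $V$. By density, there are points $u_1,v_1,u_2,v_2$ in this cyclic order with $u_i\in U$ and $v_i\in V$. The four arcs
\[[u_1,v_1),\quad[v_1,u_2),\quad[u_2,v_2),\quad[v_2,u_1)\]
then have the values $1,0,1,0$. They partition the circle, so the $\bb F_2$ instance is violated. Also $[u_1,v_1)$ has value $1$ and is contained in $[v_2,u_2)$, which has value $0$. So the $2\sat$ instance is violated as well.
\end{proof}

\subsection{A torsion group}\label{sec: torsion}

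Let $\Gamma=\langle s_1,s_2\rangle\in M$ be as in Theorem \ref{thm: gs}. Put $I=\omega\times\Gamma\times\omega$, and let $G$ consist of the permutations
\[(n,\gamma,j)\mapsto(n,g_n\gamma,\sigma_{n,\gamma}(j)),\]
where $g_n\in\Gamma$ and each $\sigma_{n,\gamma}$ is a permutation of $\omega$. Call $\{n\}\times\{\gamma\}\times\omega$ a \textbf{cell} of \textbf{level} $n$. The permutations within cells give $(*)$. They also show that $u\cong_cv$ whenever $u$ and $v$ lie in the same cell and do not occur in $c$.

By genericity, each cell of $A$ is dense in $2^\omega$. Right multiplication gives a free transitive action of $\Gamma$ on the set $T_n$ of cells of level $n$. This action commutes with $G$, so it is definable.

\begin{lemma}\label{lem: cells}
Let $T=T_{n_1}\times\dots\times T_{n_k}$, where the $n_i$ are distinct levels that the tuple $c$ does not meet. If $\varphi(t,c)$ holds for one $t\in T$, then it holds for all $t\in T$.
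\end{lemma}

\begin{proof}
Pick $a_i\in t_i$, and regard $\varphi(t,c)$ as a statement about $a$ and $c$. Any tuple $b$ with $b_i$ in level $n_i$ satisfies $b\cong_ca$. By continuity, the statement holds for all such $b$ near $a$. Cells are dense, so these $b$ represent every element of $T$.
\end{proof}

\begin{prop}\label{prop: parity}
$K_{\bb F_2}$ fails in $N_G$.
\end{prop}

\begin{proof}
Take variables $x_{t,1},x_{t,2}$ for each cell $t$, and impose for each $t$ the equation
\[x_{t,1}+x_{ts_1^{-1},1}+x_{t,2}+x_{ts_2^{-1},2}=1.\]
The variable $x_{t,i}$ occurs exactly in the equations for $t$ and $ts_i$. If the left sides for a finite set of cells sum to zero, that set is closed under $s_1^{\pm1}$ and $s_2^{\pm1}$. It is then empty, since $\Gamma$ is infinite. So the left sides are linearly independent, and the system is finitely solvable.

A solution would be definable from some tuple $c$. By Lemma \ref{lem: cells}, on a level that $c$ does not meet, the value of $x_{t,i}$ would not depend on $t$. The equations on that level would then read $0=1$.
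\end{proof}

A subset of a Boolean algebra is \textbf{linked} if $y\wedge z\neq0$ for all of its members $y,z$, including $y=z$.

\begin{prop}\label{prop: linked}
In $N_G$, every nontrivial complete Boolean algebra $\bb B$ has a linked subset that contains $y$ or $\neg y$ for every $y\in\bb B$.
\end{prop}

\begin{proof}
Let $\bb B$ be definable from the tuple $e$. Run through the subsets of $\bb B$ that are definable from $e$, in the well-ordering given by (c). Add each one to the union of those accepted so far, provided that the union stays linked. The result $\s L$ is maximal among the linked sets definable from $e$. In particular, it contains $1$ and is closed upward.

Call $y$ \textbf{undecided} if $y,\neg y\notin\s L$. An undecided $y$ has nonzero meet with every $z\in\s L$, since $z\leq\neg y$ would put $\neg y$ in $\s L$. Suppose that undecided elements exist. We will find a nonempty linked set of them that is definable from $e$. Adding it to $\s L$ will contradict maximality.

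Let $m$ be least such that some undecided $y$ is definable from $e$, an $m$-element set $b\subseteq A$, and finitely many cells. Then $b$ misses $e$. A real defines its cell, and a cell defines every other cell of its level. So we may write $y=\Phi(b,t_0)$ with $t_0\in T$, where $T$ is a product of $k$ distinct levels that meet neither $b$ nor $e$, and
\[\Phi:[A\setminus e]^m\times T\to\bb B\]
is definable from $e$. Put $y_t=\Phi(b,t)$. By Lemma \ref{lem: cells}, every $y_t$ is undecided.

\smallskip\noindent\textbf{Claim 1.} One of $\{y_t:t\in T\}$ and $\{\neg y_t:t\in T\}$ is linked.

\smallskip
Suppose not. The group $\Gamma^k$ acts transitively on $T$, so there are $g,h\in\Gamma^k$ such that $y_t\leq\neg y_{tg}$ for some $t$, and $\neg y_t\leq y_{th}$ for some $t$. By Lemma \ref{lem: cells}, both inequalities hold for all $t$. Thus
\[y_t\leq\neg y_{tg}\leq y_{tgh}\qquad\text{for all }t\in T.\]
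Since $gh$ has finite order, iterating this chain returns to $y_t$, and so the inequalities are equalities. In particular, $y_{tg}=\neg y_t$ for all $t$. Since $g$ has odd order, this gives $y_t=\neg y_t$, which is impossible. The claim follows.

\smallskip
Call $b'\in[A\setminus e]^m$ \textbf{good} if $\{\Phi(b',t):t\in T\}$ is a linked set of undecided elements. After replacing $\Phi$ by $\neg\Phi$ if necessary, $b$ is good. So
\[\s Y=\{\Phi(b',t):b'\text{ is good and }t\in T\}\]
is a nonempty set of undecided elements that is definable from $e$.

\smallskip\noindent\textbf{Claim 2.} $\s Y$ is linked.

\smallskip
Suppose that $y'=\Phi(b',t')$ and $y''=\Phi(b'',t'')$ satisfy $y'\leq\neg y''$, where $b'$ and $b''$ are good. Then $b'\neq b''$. Pick $u\in b'\setminus b''$ and put $c=b'\setminus\{u\}$. Apply continuity to $u$, over a tuple listing $e$, $c$, $b''$, and a point other than $u$ from each cell of $t'$ and $t''$. This gives a basic neighborhood $V$ of $u$, which we may take to miss that tuple, such that
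\[\Phi(c\cup\{v\},t')\leq\neg y''\qquad\text{for all }v\in V\text{ in the cell of }u.\]
Let $z$ be the supremum of the elements on the left, so that $y'\leq z\leq\neg y''$. Now $z$ is definable from $e$, the set $c$, and finitely many cells. Since $|c|=m-1$, either $z$ or $\neg z$ belongs to $\s L$. In the first case $\neg y''\in\s L$, and in the second $\neg y'\in\s L$. Both are impossible, because $y'$ and $y''$ are undecided. This proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: boolean}(2)]
By Proposition \ref{prop: parity}, it remains to prove $K_{2\sat}$ in $N_G$. Let $\s X$ be a finitely solvable instance. Form the Boolean algebra with generators $[x]$, for $x\in X$, subject to one relation $[x]=\neg[x']$, $[x]\leq[x']$, or $[x]=1$ for each constraint of the corresponding kind. It is nontrivial, since any finitely many of these relations can be satisfied in $\{0,1\}$.

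Apply Proposition \ref{prop: linked} to the completion of this algebra. The resulting linked set $\s L$ contains exactly one element of each complementary pair. It follows that $\s L$ contains $1$ and is closed upward. So giving $x$ the value $1$ exactly when $[x]\in\s L$ solves $\s X$.
\end{proof}

\end{document}
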